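\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{\bf The Yang--Lee edge of the monomer--dimer model\\ on quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zeros of the monomer--dimer partition function of a graph are described by its matching measure, the spectral measure of the tree of self-avoiding paths. We show that on every nonamenable quasi-transitive graph the mass of this measure within distance $\delta$ of its edge is comparable to $\delta^{3/2}$. Thus the Yang--Lee edge exponent takes its mean-field value $\sigma=1/2$. The exponent is also $1/2$ on every quasi-transitive graph of superpolynomial growth, and on $\Z^d$ we obtain the bound $\sigma\ge \frac12-\frac{3}{d+2}$ in all dimensions. No small parameter is involved.

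The proof rests on an exact identity that expresses the mean length of a path as a Dirichlet energy. On vertex-transitive expanders with $n$ vertices the same identity shows that the largest roots of the matching polynomial are spaced on the scale $n^{-2/3}$.
\end{abstract}

\noindent{\bf AMS Subject Classification (2020):} \texttt{82B27}, \texttt{82B20}, \texttt{05C31}, \texttt{05C63}.

\section{Introduction}

Let $G$ be a graph on $n$ vertices and let $a_k$ count its matchings with $k$ edges. We study the largest zeros of the matching polynomial
\begin{equation}\label{mu}
\mu_G(z)\,=\,\sum_{k\ge0}(-1)^k a_k\, z^{n-2k},
\end{equation}
which is the partition function of the monomer--dimer model up to a change of variables. By the theorem of Heilmann and Lieb \cite{HL} all its zeros are real. When finite graphs of bounded degree converge locally to an infinite vertex-transitive graph, the empirical distribution of the zeros converges to a compactly supported measure $\rho$, the \emph{matching measure} of the limit \cite{ACFK,ACH}. The right endpoint $\tau_*$ of its support is the \emph{Yang--Lee edge} of the model. The edge exponent $\sigma$ is defined, when it exists, by
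\begin{equation}\label{sigma}
\rho([\tau_*-\delta,\tau_*])\,=\,\delta^{1+\sigma+o(1)},\qquad \delta\downarrow0 .
\end{equation}

In this paper we determine $\sigma$ for all vertex-transitive graphs that do not have polynomial growth. Our main result, Theorem~\ref{thm:main}, states that $\sigma=1/2$ on these graphs, the value that corresponds to a density vanishing like a square root. On nonamenable graphs \eqref{sigma} holds up to constant factors. On graphs of polynomial growth, such as $\Z^d$, we prove a lower bound on $\sigma$ that is sharp for $d=1$, is positive for $d\ge5$, and tends to $1/2$ as $d\to\infty$. All these statements allow finitely many orbits of vertices.

Power laws at the edge of a distribution of partition function zeros were found by Kortman and Griffiths \cite{KG} for the Ising model. Fisher \cite{Fi} related them to a cubic field theory and predicted that $\sigma$ depends only on the dimension, with $\sigma=1/2$ above six dimensions. Kurtze and Fisher \cite{KF} observed that in the limit of infinite temperature the Ising problem becomes the monomer--dimer model at negative activity. Dimer series have since been a main source of numerical values for $\sigma$; see \cite{BP} for $2\le d\le7$. In two dimensions conformal field theory predicts $\sigma=-1/6$ \cite{Ca}.

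Much less has been proved about the matching measure itself. It is explicit in special cases. For $\Z$ it is the arcsine law, and for a regular tree it is the Kesten--McKay law. Ab\'ert, Csikv\'ari and Hubai \cite{ACH} showed that it has no atoms for $\Z^d$, and Ku and Chen \cite{KC} showed that the zeros of \eqref{mu} are simple when $G$ is connected and vertex-transitive. We are not aware of an earlier power-law bound at the edge for $\Z^d$ with $d\ge2$, or for a regular tessellation of the hyperbolic plane. The difficulty is visible in Godsil's representation \cite{Go} of $\rho$ as the spectral measure of the tree of self-avoiding paths. In these examples the tree has leaves and infinitely many types of subtrees, so the recursion for its resolvent does not reduce to a finite system.

Related singularities are better understood in some other models. The dimensional reduction proposed by Parisi and Sourlas \cite{PS} was established by Brydges and Imbrie \cite{BI} for continuum branched polymers and repulsive gases. Hara and Slade \cite{HS} proved mean-field behavior for lattice trees by the lace expansion, which requires a very high dimension or a spread-out model. For percolation on nonamenable graphs, mean-field exponents were first obtained under additional geometric assumptions \cite{Hu1,Hu2,Sch}, and the recent preprint \cite{OA} treats the general case. These results on percolation proceed through the triangle condition of \cite{AN}.

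Our argument needs neither an expansion nor a diagrammatic condition. At distance $\delta$ from the edge, the Christoffel--Darboux formula of \cite{HL} writes the susceptibility $\chi=\int(\tau_*+\delta-\tau)^{-2}\rho(\dd\tau)$ as a sum of positive weights of self-avoiding paths. We estimate the mean length of these paths in two ways. The structure of the tree of paths shows that it is at most of order $\delta^{-1/2}$. On the other hand, by Proposition~\ref{prp:identity} the total weighted length \emph{equals} the Dirichlet energy of a family of functions on the graph whose squared $\ell^2$-norms add up to $\chi^2$. A spectral gap then forces the mean length to be at least of order $\chi$, and hence $\chi\lesssim\delta^{-1/2}$. Without a gap, a Nash inequality takes its place. The identity is the main new ingredient. Its role resembles that of Fomin's formula \cite{Fo} for loop-erased walks, since it recovers the weight of pairs of disjoint paths from the spatial variation of two-point functions.

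We do not prove the predicted equality $\sigma=1/2$ for $\Z^d$ with $d>6$. Our estimates concern the mass of $\rho$ near the edge and do not give pointwise asymptotics of a density.

\section{Main result}\label{sec:main}

Let $G=(V,E)$ be a simple graph with degrees bounded by $D$. A \emph{path} is a sequence $P=(v_0,\dots,v_k)$, $k\ge0$, of distinct vertices in which consecutive vertices are adjacent. Its length is $|P|=k$, and we write $P:v_0\to v_k$. The paths that start at $o\in V$ form a tree $T_o$, in which a path is joined to each of its one-step extensions. Let $A_o$ be the adjacency operator on $\ell^2(T_o)$, let $\ee_P$ be the standard basis vectors, and let $\ee$ be the one that belongs to the trivial path $(o)$.

\begin{definition}[Matching measure and its edge]
The \emph{matching measure} $\rho_o$ at $o$ is the spectral measure of $A_o$ in the vector $\ee$. We set
\[
\tau_*\,:=\,\sup_{o\in V}\norm{A_o}\,\le\,D,\qquad N_o(\delta)\,:=\,\rho_o([\tau_*-\delta,\tau_*]).
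\]
\end{definition}

The probability measure $\rho_o$ is symmetric because $T_o$ is bipartite. If $G$ is vertex-transitive, then $\rho=\rho_o$ is the measure defined in \cite{ACH}. We call $G$ \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$. For $S\subseteq V$ let $\partial S$ be the set of edges with exactly one endpoint in $S$. We consider two conditions on the geometry of $G$.

\begin{enumerate}
\item[{\bf (A)}] \emph{Nonamenability:} there is $c>0$ such that $|\partial S|\ge c|S|$ for all finite $S\subseteq V$.
\item[{\bf (B$_d$)}] \emph{Growth of dimension at least $d\ge1$:} there is $c>0$ such that every ball of radius $r\ge1$ has at least $c\,r^d$ vertices.
\end{enumerate}

\begin{remark}\label{rem:growth}
By the theorems of Gromov and Trofimov, a connected quasi-transitive graph either has polynomial growth or satisfies {\bf (B$_d$)} for every $d$; see \cite[Section~5]{Wo}. In the second case we say that it has \emph{superpolynomial growth}.
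\end{remark}

\begin{notation}
We write $\varphi\lesssim\psi$ if $\varphi\le C\psi$ with a constant $C$ that depends only on $G$ and, where it appears, on $d$. If both $\varphi\lesssim\psi$ and $\psi\lesssim\varphi$, we write $\varphi\asymp\psi$.
\end{notation}

\begin{theorem}[Edge of the matching measure]\label{thm:main}
Let $G$ be infinite, connected and quasi-transitive. The following statements hold for all $o\in V$ and $\delta\in(0,1]$.
\begin{description}
\item[Nonamenable graphs] Under {\bf (A)},
\begin{equation}\label{mainA}
N_o(\delta)\,\asymp\,\delta^{3/2}.
\end{equation}
\item[Polynomial lower bound on the growth] Under {\bf (B$_d$)},
\begin{equation}\label{mainB}
\delta^{\frac32+\frac{9}{d+2}}\,\lesssim\,N_o(\delta)\,\lesssim\,\delta^{\frac32-\frac{3}{d+2}}.
\end{equation}
\end{description}
In particular, if $G$ has superpolynomial growth, then $N_o(\delta)=\delta^{3/2+o(1)}$ as $\delta\downarrow0$.
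\end{theorem}

The moments of $\rho_o$ count the closed walks on $T_o$ that start at the root. These are the \emph{tree-like walks} of \cite{Go}.

\begin{corollary}[Number of tree-like walks]\label{crl:moments}
Let $G$ be as in Theorem~\ref{thm:main}. For $k\ge1$ we have
\[
\int\tau^{2k}\rho_o(\dd\tau)\asymp k^{-3/2}\tau_*^{2k}\quad\text{under {\bf (A)}},\qquad
\int\tau^{2k}\rho_o(\dd\tau)\lesssim k^{-\frac32+\frac3{d+2}}\tau_*^{2k}\quad\text{under {\bf (B$_d$)}}.
\]
\end{corollary}

For finite graphs we obtain bounds on individual zeros. The Dirichlet form of $G$ is
\[
\cE(f)\,:=\,\sum_{\{u,v\}\in E}(f(u)-f(v))^2 .
\]
The \emph{spectral gap} $\lambda$ of a finite graph is the minimum of $\cE(f)/\norm{f}_2^2$ over all $f\ne0$ with $\sum_vf(v)=0$. All norms of functions on $V$ refer to the counting measure.

\begin{theorem}[Spacing of the largest roots]\label{thm:finite}
Let $G$ be a connected vertex-transitive graph with $n\ge2$ vertices and spectral gap $\lambda$. The roots $\theta_1\ge\dots\ge\theta_n$ of $\mu_G$ satisfy
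\begin{equation}\label{spacing}
\frac{1}{(3\theta_1)^{1/3}}\Big(\frac{\lambda k}{4n}\Big)^{2/3}\,\le\,\theta_1-\theta_{k+1}\,\le\,C\Big(\frac kn\Big)^{2/3},\qquad 1\le k<n,
\end{equation}
where $C$ depends only on $D$ and on a positive lower bound for $\lambda$.
\end{theorem}

\section{Applications}

Throughout this section $G$ is connected and vertex-transitive.

\subsection{The dimer gas at negative activity}

The number of dimers per vertex at activity $t$ is given by (cf.\ \cite{ACH})
\begin{equation}\label{mayer}
p(t)\,=\,\frac12\int\frac{t\tau^2}{1+t\tau^2}\,\rho(\dd\tau)\,=\,\sum_{k\ge1}b_kt^k,\qquad b_k=\frac{(-1)^{k+1}}2\int\tau^{2k}\rho(\dd\tau).
\end{equation}
The singularity closest to the origin is $t_*=-\tau_*^{-2}$. If $G$ is nonamenable, then Corollary~\ref{crl:moments} gives $|b_k|\asymp k^{-3/2}|t_*|^{-k}$. Consequently $p(t_*)$ is finite and
\[
p(t)-p(t_*)\,\asymp\,\sum_{k\ge1}k^{-3/2}\big(1-(t/t_*)^k\big)\,\asymp\,(t-t_*)^{1/2},\qquad t_*\le t\le0 .
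\]

\subsection{Cayley graphs and hyperbolic lattices}

The estimate \eqref{mainA} applies to every regular tessellation of the hyperbolic plane, and to every nonamenable group with any finite set of generators. The value $\sigma=1/2$ holds for all Cayley graphs of groups that are not virtually nilpotent. This includes amenable examples such as the lamplighter groups and the groups of intermediate growth.

\subsection{Euclidean lattices}

For $\Z^d$, and for any other vertex-transitive graph with growth of degree $d$, the exponent in \eqref{sigma} satisfies
\[
\frac12-\frac3{d+2}\,\le\,\sigma\,\le\,\frac12
\]
if it exists. The lower bound comes from \eqref{mainB} and the upper bound from \eqref{chi lower} below. For $d=1$ the lower bound is the exact value $-1/2$. For $d=2,3,4,5$ it equals $-\frac14$, $-\frac1{10}$, $0$, $\frac1{14}$, while the series estimates of \cite{BP} are approximately $-0.17$, $0.08$, $0.26$, $0.40$.

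Whether or not $\sigma$ exists, Corollary~\ref{crl:moments} shows that for $d\ge5$ the series \eqref{mayer} converges absolutely on its closed disc of convergence. The dimer density therefore stays finite at the Yang--Lee edge. For $d=4$ it diverges at most logarithmically.

\subsection{Expanders, complete graphs and cycles}

On a family of vertex-transitive expanders of bounded degree, \eqref{spacing} determines $\theta_1-\theta_{k+1}$ up to constant factors for all $k$. The lower bound has the correct order in two other cases as well. For the complete graph, $\mu_G$ is a Hermite polynomial, $\lambda=n$ and $\theta_1\le2\sqrt n$. We find $\theta_1-\theta_2\ge\frac15n^{-1/6}$, in agreement with the classical Airy asymptotics \cite{Sz}. For the cycle, $\lambda=4\sin^2(\pi/n)$ and $\theta_j=2\cos\frac{(2j-1)\pi}{2n}$, so both $\theta_1-\theta_2$ and its lower bound are of order $n^{-2}$.

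\section{Path weights and the susceptibility}\label{sec:paths}

In this section and the next, $G$ is an arbitrary graph of bounded degree. We fix a real spectral parameter $z=\tau_*+\delta$ with $\delta>0$, and usually omit it from the notation. A prime denotes the derivative in $z$. Let $R_o:=(z-A_o)^{-1}$, and let $\Pi_u$ be the projection in $\ell^2(T_o)$ onto the paths that end at $u$.

\begin{definition}[Path weights]\label{def:weights}
For $P\in T_o$ and $u\in V$ we set
\[
g_P:=\langle\ee_P,R_o\ee\rangle,\qquad F_P(u):=\langle\ee_P,R_o\Pi_uR_o\ee\rangle,\qquad H_{ou}:=\sum_{P:o\to u}g_P^2 .
\]
We write $g_o$ for the weight of the trivial path. The \emph{susceptibility} and the \emph{total length} are
\[
\chi_o:=\sum_{P\in T_o}g_P^2=\sum_{u\in V}H_{ou},\qquad L_o:=\sum_{P\in T_o}|P|\,g_P^2 .
\]
\end{definition}

By the spectral theorem,
\begin{equation}\label{chi spectral}
\chi_o\,=\,\norm{R_o\ee}^2\,=\,\int\frac{\rho_o(\dd\tau)}{(z-\tau)^2}\,=\,-g_o' .
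\end{equation}
The aim of this section is to prove the following two bounds.

\begin{proposition}[Susceptibility and length]\label{prp:tree}
We have
\begin{align}
\sup_{o\in V}\chi_o\,&\ge\,(z^4-\tau_*^4)^{-1/2},\label{chi lower}\\
L_o\,&\le\,(z/\delta)^{1/2}\chi_o,\qquad o\in V.\label{length upper}
\end{align}
\end{proposition}

We first explain how to reduce such statements to finite graphs. The entries of $R_o=\sum_{k\ge0}z^{-k-1}A_o^k$ are generating functions of walks on $T_o$. In particular they are non-negative and $g_o\ge1/z$. The tree of paths of an induced subgraph is a subtree of $T_o$. Hence, at a fixed $z$, deleting vertices can only decrease $\tau_*$ and the quantities in Definition~\ref{def:weights}. Here they are set to zero for paths and vertices outside the subgraph.

If finite induced subgraphs $G_j$ increase to $G$, then all these quantities increase to their values on $G$. For those in Definition~\ref{def:weights} this is monotone convergence. For $\tau_*$ it follows by testing $A_o$ on finitely supported vectors.

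On a finite graph the path weights are ratios of partition functions. Introduce variables $x=(x_v)_{v\in V}$ and $w=(w_e)_{e\in E}$, and put
\[
Z\,:=\,\sum_{M}\ \prod_{e\in M}(-w_e)\prod_{v\text{ not covered by }M}x_v ,
\]
where $M$ runs over the matchings of $G$. Let $Z_S$ be the same polynomial for the graph $G-S$, with $Z_V=1$. A path or a vertex in the subscript stands for the corresponding set of vertices. We write $\partial_u=\partial/\partial x_u$, and $w(P)$ for the product of $w_e$ over the edges of $P$.

\begin{lemma}[Ratios of partition functions]\label{lmm:ratios}
Let $G$ be finite, $x_v>\tau_*$ for all $v$, and $0<w_e\le1$ for all $e$. Then all $Z_S$ are positive, and the ratios $g_S:=Z_S/Z$ satisfy
\begin{equation}\label{CD}
-\partial_yg_o\,=\,g_og_y-\mathbf 1(o\ne y)\,g_{\{o,y\}}\,=\,\sum_{P:o\to y}w(P)\,g_P^2,\qquad o,y\in V.
\end{equation}
At $x\equiv z$ and $w\equiv1$ the ratios $g_P$ agree with Definition~\ref{def:weights}, and $F_P(u)=-\partial_ug_P$.
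\end{lemma}

This lemma combines the Christoffel--Darboux formula of Heilmann and Lieb \cite{HL} with Godsil's theorem \cite{Go}. A short proof is given in Appendix~\ref{app:ratios}. Note that \eqref{CD} implies $H_{oy}=H_{yo}$, first on finite graphs and then in general.

\begin{proof}[Proof of Proposition~\ref{prp:tree}]
Suppose first that $G$ is finite, and take $x\equiv z$, $w\equiv1$. For $P,Q\in T_o$ we write $P\preceq Q$ if $P$ is an initial segment of $Q$, possibly all of it. Let $v$ be the last vertex of $P$, let $P^-$ be the set of its other vertices, and define
\[
m_P:=\frac{Z_P}{Z_{P^-}},\qquad s_P:=\frac1{g_P^2}\sum_{Q\succeq P}g_Q^2 .
\]
The ratio $m_P$ is the weight of the trivial path $(v)$ in the graph $G-P^-$. In particular $m_P\ge1/z$. The paths from $v$ in that graph correspond to the paths $Q\succeq P$, and have weights $Z_Q/Z_{P^-}=m_Pg_Q/g_P$. Thus \eqref{chi spectral}, applied to $G-P^-$, and monotonicity give
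\begin{equation}\label{m prime}
-m_P'\,=\,m_P^2s_P\,\le\,\bar\chi,\qquad\text{where }\ \bar\chi:=\max_{u\in V}\chi_u .
\end{equation}
Since $g_Q=\prod_{P\preceq Q}m_P$, differentiation of $\chi_o=\sum_Qg_Q^2$ yields
\begin{equation}\label{third moment}
-\frac12\chi_o'\,=\,\sum_{Q}g_Q^2\sum_{P\preceq Q}m_Ps_P\,=\,\sum_Pm_P\,s_P^2\,g_P^2 .
\end{equation}

We deduce \eqref{chi lower} from a differential inequality, following the pattern of \cite{AN}. By \eqref{m prime} we have $m_Ps_P^2=(m_P^2s_P)^2m_P^{-3}\le z^3\bar\chi^2$. Hence $-\chi_o'\le2z^3\bar\chi^3$ for every $o$. The function $\bar\chi$ is a maximum of finitely many smooth functions, so it is locally Lipschitz on $(\tau_*,\infty)$ and
\[
(\bar\chi^{-2})'\,\le\,4z^3\qquad\text{almost everywhere.}
\]
Choose $o$ with $\norm{A_o}=\tau_*$. By the Perron--Frobenius theorem $\rho_o$ has an atom at $\tau_*$, so $\bar\chi^{-2}\to0$ as $z\downarrow\tau_*$. Integration gives \eqref{chi lower}.

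For \eqref{length upper} we observe that $\sum_Ps_Pg_P^2=\sum_Q(|Q|+1)g_Q^2\ge L_o$. The Cauchy--Schwarz inequality, the bound $m_P\ge1/z$ and \eqref{third moment} imply
\[
L_o^2\,\le\,\chi_o\sum_Ps_P^2g_P^2\,\le\,-\frac z2\,\chi_o\chi_o'\,=\,z\chi_o\int\frac{\rho_o(\dd\tau)}{(z-\tau)^3}\,\le\,\frac z\delta\,\chi_o^2 .
\]

If $G$ is infinite, we apply both bounds to finite subgraphs $G_j\uparrow G$ at the same $z$ and let $j\to\infty$.
\end{proof}

\section{Length as a Dirichlet energy}\label{sec:identity}

The function $F_P$ measures how the weight of $P$ responds to a change of the activity at a vertex. We now show that its gradient across an edge $e$ determines the total weight of the paths that use $e$. We write $e\in P$ if $P$ traverses $e$ in either direction.

\begin{proposition}[Energy identity]\label{prp:identity}
Fix $o\in V$ and define $f_P(u):=F_P(u)/\chi_u\ge0$ for $P\in T_o$. For every vertex $u$ and every edge $e=\{u,v\}$ we have
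\begin{align}
\sum_{P\in T_o}f_P(u)^2\,&=\,\frac{H_{ou}}{\chi_u},\label{l2}\\
\sum_{P\in T_o}\big(f_P(u)-f_P(v)\big)^2\,&=\,\frac1{\chi_u\chi_v}\sum_{P\in T_o,\ e\in P}g_P^2 .\label{energy}
\end{align}
Moreover,
\begin{equation}\label{l1}
\sum_{P\in T_o}\Big(\sum_{u\in V}\chi_uf_P(u)\Big)^2\,=\,\int\frac{\rho_o(\dd\tau)}{(z-\tau)^4},
\end{equation}
and the susceptibilities at adjacent vertices are comparable:
\begin{equation}\label{harnack}
\chi_u\,\le\,z^2\chi_v,\qquad\{u,v\}\in E .
\end{equation}
\end{proposition}

\begin{proof}
We use the following identities for paths with two fixed endpoints. Their proof is given at the end of the section.

\begin{lemma}[Quadratic identities]\label{lmm:quadratic}
For all $o,y,u\in V$ and every edge $e=\{u,v\}$,
\begin{align}
\sum_{P:o\to y}F_P(u)^2\,&=\,H_{ou}H_{uy},\label{Q1}\\
2\sum_{P:o\to y}F_P(u)F_P(v)+\sum_{P:o\to y,\ e\in P}g_P^2\,&=\,H_{ou}H_{vy}+H_{ov}H_{uy}.\label{Q2}
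\end{align}
\end{lemma}

Summing \eqref{Q1} over $y$ gives $\sum_PF_P(u)^2=H_{ou}\chi_u$, which is \eqref{l2}. Therefore
\[
\chi_u\chi_v\sum_P\big(f_P(u)-f_P(v)\big)^2\,=\,H_{ou}\chi_v+H_{ov}\chi_u-2\sum_PF_P(u)F_P(v).
\]
By \eqref{Q2}, summed over $y$, the right hand side equals $\sum_{P:\,e\in P}g_P^2$. This proves \eqref{energy}. Since $\sum_u\Pi_u=1$, we have $\sum_uF_P(u)=\langle\ee_P,R_o^2\ee\rangle$, and \eqref{l1} follows from the spectral theorem.

It remains to prove \eqref{harnack}. Consider the one-step path $P=(u,v)\in T_u$. The relation $zR_u=1+A_uR_u$ and the non-negativity of all entries give
\[
\langle\ee_P,R_u\ee_Q\rangle\,\ge\,z^{-1}\langle\ee,R_u\ee_Q\rangle\,=\,z^{-1}g_Q,\qquad Q\in T_u .
\]
Multiplying by $g_Q$ and summing over $Q:u\to y$, we find $F_P(y)\ge H_{uy}/z$. On the other hand, \eqref{Q1} for paths from $u$ to $v$ shows that $F_P(y)^2\le H_{uy}H_{yv}$. Thus $H_{uy}\le z^2H_{vy}$, and summation over $y$ gives \eqref{harnack}.
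\end{proof}

The proof of the lemma uses that an edge $\{u,v\}$ enters the partition function through the operator $1-w_e\partial_u\partial_v$. This fact is familiar from the theory of stable polynomials, see e.g.\ \cite{BB}. It provides a linear differential equation that all $Z_S$ have in common, and we apply it to the quadratic relation \eqref{CD}.

\begin{proof}[Proof of Lemma~\ref{lmm:quadratic}]
All terms in \eqref{Q1} and \eqref{Q2} are non-negative and increase along $G_j\uparrow G$. We may therefore assume that $G$ is finite and work in the setting of Lemma~\ref{lmm:ratios}. To treat both identities together, we define
\[
\cK:=\partial_u\partial_v\ \text{ with } v:=u\quad\text{for \eqref{Q1}},\qquad\qquad
\cK:=\partial_u\partial_v+\frac{\partial}{\partial w_e}\quad\text{for \eqref{Q2}}.
\]
We claim that
\begin{equation}\label{heat}
\cK Z_S=0\qquad\text{for every }S\subseteq V .
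\end{equation}
In the first case this holds because $Z_S$ is affine in $x_u$. In the second case, if $u,v\notin S$, then $\partial_u\partial_vZ_S=Z_{S\cup\{u,v\}}=-\partial Z_S/\partial w_e$. If $u$ or $v$ lies in $S$, both derivatives vanish.

Now put $\cL\varphi:=Z^{-1}\cK(Z\varphi)$. By \eqref{heat} we have $\cL g_S=0$ for every $S$. Since $\cK Z=0$, we also have $\cL\varphi=\cK\varphi+g_u\partial_v\varphi+g_v\partial_u\varphi$, and hence the product rule
\begin{equation}\label{product}
\cL(\varphi\psi)\,=\,\varphi\,\cL\psi+\psi\,\cL\varphi+\partial_u\varphi\,\partial_v\psi+\partial_v\varphi\,\partial_u\psi .
\end{equation}
We apply $\cL$ to the second equality in \eqref{CD}. The term $g_{\{o,y\}}$ is annihilated, and $w(P)$ does not depend on $x$. Thus \eqref{product} gives
\[
\partial_ug_o\,\partial_vg_y+\partial_vg_o\,\partial_ug_y\,=\,\sum_{P:o\to y}\Big(2w(P)\,\partial_ug_P\,\partial_vg_P+g_P^2\,\cK w(P)\Big).
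\]
Finally we set $x\equiv z$ and $w\equiv1$. By \eqref{CD} the left hand side becomes $H_{ou}H_{vy}+H_{ov}H_{uy}$. On the right hand side $\partial_ug_P=-F_P(u)$, while $\cK w(P)$ equals $0$ in the first case and $\mathbf 1(e\in P)$ in the second. This proves \eqref{Q1} and \eqref{Q2}.
\end{proof}

\section{The edge}\label{sec:edge}

We now combine the two previous sections to prove the results of Section~\ref{sec:main}. The geometry of an infinite connected graph enters only through its \emph{spectral profile}
\[
\Lambda(s)\,:=\,\inf\Big\{\frac{\cE(f)}{\norm f_2^2}\,:\ 0<|\operatorname{supp}f|\le s\Big\},\qquad s\ge1 .
\]

\begin{proposition}[Upper bound on the susceptibility]\label{prp:profile}
Let $G$ be infinite, connected and quasi-transitive. There is $C\ge1$ such that for all $o\in V$ and $\delta\in(0,1]$ the number $q:=\delta^2\chi_o(\tau_*+\delta)\in(0,1]$ satisfies
\begin{equation}\label{profile bound}
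q\,\Lambda(C/q)\,\le\,C\,\delta^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $u\mapsto\chi_u$ is constant on orbits, and every vertex is within a bounded distance of every orbit. By \eqref{harnack} there is a constant $B\ge1$, independent of $\delta\in(0,1]$, with
\begin{equation}\label{comparable}
\chi_u\,\le\,B\chi_v,\qquad u,v\in V .
\end{equation}
We sum \eqref{l2} over the vertices and \eqref{energy} over the edges. Together with \eqref{length upper} this gives
\begin{equation}\label{two sums}
\sum_P\norm{f_P}_2^2\,\ge\,\frac1B,\qquad
\sum_P\cE(f_P)\,\le\,\frac{B^2L_o}{\chi_o^2}\,\le\,\frac{B^2z^{1/2}\delta^{3/2}}{q}.
\end{equation}
The integral in \eqref{l1} is at most $\chi_o/\delta^2$, so
\begin{equation}\label{third sum}
\sum_P\norm{f_P}_1^2\,\le\,\frac{B^2}{q}.
\end{equation}
These three sums are related by the following standard lemma, which is proved in Appendix~\ref{app:aux}.

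\begin{lemma}[Cheeger and Nash inequalities]\label{lmm:nash}
Let $G$ be infinite and connected. For $s\ge1$ and non-negative $f\in\ell^1(V)$,
\begin{equation}\label{nash}
\Lambda(s)\,\ge\,\frac1{2D}\Big(\min_{0<|S|\le s}\frac{|\partial S|}{|S|}\Big)^2\,>\,0,\qquad
\norm f_2^2\,\le\,\frac{\cE(f)}{\Lambda(s)}+\frac2s\,\norm f_1^2 .
\end{equation}
\end{lemma}

We apply the second inequality to each $f_P$ with $s:=4B^3/q$ and sum over $P$. By \eqref{two sums} and \eqref{third sum},
\[
\frac1B\,\le\,\frac{B^2z^{1/2}\delta^{3/2}}{q\,\Lambda(4B^3/q)}+\frac1{2B}.
\]
Since $z\le D+1$ and $\Lambda$ is non-increasing, this implies \eqref{profile bound}.
\end{proof}

To obtain lower bounds on the mass near the edge we need an elementary Tauberian estimate, which is also proved in Appendix~\ref{app:aux}.

\begin{lemma}[Tauberian estimate]\label{lmm:tauber}
Let $\nu$ be a probability measure on $[0,\infty)$, let $K\ge1$ and $0<\alpha\le3/2$. Suppose that
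\[
\nu((0,s])\le Ks^\alpha\quad\text{for }s>0,\qquad
\int\frac{\nu(\dd s)}{(t+s)^2}\ge\frac1{Kt^{1/2}}\quad\text{for }0<t\le1 .
\]
Then $\nu([0,\delta])\ge2^{-10}K^{-7}\delta^{6-3\alpha}$ for all $\delta\in(0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{chi spectral} we have $N_o(\delta)\le4q$, with $q$ as in Proposition~\ref{prp:profile}.

Under {\bf (A)}, the first inequality in \eqref{nash} gives $\Lambda(s)\gtrsim1$. Hence \eqref{profile bound} implies $q\lesssim\delta^{3/2}$.

Under {\bf (B$_d$)} we use the isoperimetric theorem of Coulhon and Saloff-Coste \cite{CS}, in its version for quasi-transitive graphs \cite{SC}. It states that an infinite connected quasi-transitive graph with {\bf (B$_d$)} satisfies $|\partial S|\gtrsim|S|^{1-1/d}$ for all finite non-empty $S\subseteq V$. Thus $\Lambda(s)\gtrsim s^{-2/d}$ by \eqref{nash}, and \eqref{profile bound} implies $q^{1+2/d}\lesssim\delta^{3/2}$.

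We have shown that
\begin{equation}\label{upper}
N_o(\delta)\,\lesssim\,\delta^\alpha,\qquad
\alpha:=\begin{cases}\frac32&\text{under {\bf (A)}},\\[2pt] \frac32-\frac3{d+2}&\text{under {\bf (B$_d$)}}.\end{cases}
\end{equation}
This extends to all $\delta>0$ because $N_o\le1$. Next, \eqref{chi lower} and \eqref{comparable} give $\chi_o(\tau_*+t)\gtrsim t^{-1/2}$ for $t\in(0,1]$. Lemma~\ref{lmm:tauber} therefore applies to the image of $\rho_o$ under $\tau\mapsto\tau_*-\tau$ and yields $N_o(\delta)\gtrsim\delta^{6-3\alpha}$. The exponent $6-3\alpha$ equals $\frac32$ in the first case and $\frac32+\frac9{d+2}$ in the second. This proves \eqref{mainA} and \eqref{mainB}. The last assertion follows by taking $d$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:moments}]
For $0\le\tau\le\tau_*$ we have $(\tau/\tau_*)^{2k}\le\exp(-2k(\tau_*-\tau)/\tau_*)$. The symmetry of $\rho_o$, Fubini's theorem and \eqref{upper} give
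\[
\int\Big(\frac\tau{\tau_*}\Big)^{2k}\rho_o(\dd\tau)\,\le\,2\int_0^\infty \mathrm e^{-r}N_o\Big(\frac{r\tau_*}{2k}\Big)\dd r\,\lesssim\,k^{-\alpha}.
\]
Since $\tau_*\ge1$, the integral on the left is at least $(1-\frac1{2k})^{2k}N_o(\frac1{2k})\ge\frac14N_o(\frac1{2k})$. Under {\bf (A)} this is of order $k^{-3/2}$ by \eqref{mainA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
At $x\equiv z$, $w\equiv1$ we have $Z=\mu_G$ and $\sum_vZ_v=\mu_G'$. By transitivity and Lemma~\ref{lmm:ratios}, $g_o=\mu_G'/(n\mu_G)$. Hence $\rho_o$ is the uniform distribution on the roots $\theta_1,\dots,\theta_n$, and $\tau_*=\theta_1$ by the Perron--Frobenius theorem. The susceptibility $\chi=\chi_u$ does not depend on $u$.

For $f\ge0$ the definition of the spectral gap gives $\cE(f)\ge\lambda(\norm f_2^2-\norm f_1^2/n)$. We apply this to $f_P$ and sum over $P$. By Proposition~\ref{prp:identity} and \eqref{length upper},
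\[
\lambda\Big(\chi^2-\frac1n\int\frac{\rho_o(\dd\tau)}{(z-\tau)^4}\Big)\,\le\,L_o\,\le\,(z/\delta)^{1/2}\chi .
\]
The integral is at most $\chi/\delta^2$. Dividing by $\lambda\chi$, we obtain for every $\delta>0$
\begin{equation}\label{finite bound}
\frac1n\sum_{j=2}^n\frac1{(\theta_1+\delta-\theta_j)^2}\,=\,\chi-\frac1{n\delta^2}\,\le\,\frac1\lambda\Big(\frac{\theta_1+\delta}\delta\Big)^{1/2}.
\end{equation}
Letting $\delta\downarrow0$ shows that $\theta_2<\theta_1$. Now choose $\delta=\theta_1-\theta_{k+1}\in(0,2\theta_1]$. The left hand side of \eqref{finite bound} is then at least $k/(4n\delta^2)$, and $\theta_1+\delta\le3\theta_1$. This gives the lower bound in \eqref{spacing}.

For the upper bound, let $\nu$ be the image of $\rho_o$ under $\tau\mapsto\theta_1-\tau$. The lower bound implies $\nu((0,s])\le4(3D)^{1/2}\lambda^{-1}s^{3/2}$ for all $s>0$. In view of \eqref{chi lower}, Lemma~\ref{lmm:tauber} applies with $\alpha=3/2$. It gives $N_o(\delta)\ge c\,\delta^{3/2}$ for $\delta\in(0,1]$, where $c>0$ depends only on $D$ and a lower bound for $\lambda$.

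If $2k\le cn$, the choice $\delta=(2k/(cn))^{2/3}$ shows that at least $2k\ge k+1$ roots lie in $[\theta_1-\delta,\theta_1]$. If $2k>cn$, we use $\theta_1-\theta_{k+1}\le2D$. In both cases the upper bound in \eqref{spacing} follows.
\end{proof}

\appendix

\section{Ratios of partition functions}\label{app:ratios}

\begin{proof}[Proof of Lemma~\ref{lmm:ratios}]
Distinguishing whether and how a vertex $v\notin S$ is matched gives
\begin{equation}\label{recursion}
Z_S\,=\,x_vZ_{S\cup\{v\}}-\sum_{u\notin S:\ \{u,v\}\in E}w_{\{u,v\}}\,Z_{S\cup\{u,v\}} .
\end{equation}
Let $A_o^w$ be the weighted adjacency operator of $T_o$, in which a path and its extension by the edge $e$ are joined with weight $w_e^{1/2}$. Its entries are bounded by those of $A_o$, so $\norm{A_o^w}\le\tau_*$. With $X:=\sum_vx_v\Pi_v$, the operator $R:=(X-A_o^w)^{-1}$ therefore exists and is positive definite.

Define $\phi\in\ell^2(T_o)$ by $\phi_P:=w(P)^{1/2}Z_P$. We apply \eqref{recursion} with $v$ the last vertex of $P$ and $S$ the set of its other vertices, and multiply by $w(P)^{1/2}$. The resulting equations, one for each $P$, say that $(X-A_o^w)\phi=Z\ee$. Hence $\phi=ZR\ee$.

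In particular $Z_o=Z\langle\ee,R\ee\rangle$, so $Z$ has the same sign as $Z_o$. The hypotheses pass to induced subgraphs, and induction on the number of vertices shows that all $Z_S$ are positive. We conclude that
\[
w(P)^{1/2}g_P=\langle\ee_P,R\ee\rangle,\qquad -\,w(P)^{1/2}\partial_ug_P=\langle\ee_P,R\Pi_uR\ee\rangle ,
\]
where the second formula follows from $\partial_uR=-R\Pi_uR$. This proves the last statement of the lemma. For the trivial path it gives $-\partial_yg_o=\norm{\Pi_yR\ee}^2=\sum_{P:o\to y}w(P)g_P^2$. The remaining equality in \eqref{CD} is the quotient rule for $g_o=Z_o/Z$, because $\partial_yZ=Z_y$ and $\partial_yZ_o=\mathbf 1(o\ne y)Z_{\{o,y\}}$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lmm:nash}]
The first bound is the discrete Cheeger inequality \cite{Do}. Let $h$ be the minimum in \eqref{nash}. It is at least $1/s$, since $G$ is infinite and connected. If $|\operatorname{supp}f|\le s$, then integration over the level sets of $f^2$ and the Cauchy--Schwarz inequality give
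\[
h\norm f_2^2\,\le\,\sum_{\{u,v\}\in E}|f(u)^2-f(v)^2|\,\le\,\cE(f)^{1/2}(2D)^{1/2}\norm f_2 .
\]

For the second bound we use the truncation argument of \cite{Gr}; see also \cite{GMT}. Let $f\ne0$, $t:=\norm f_1/s$ and $f_t:=\max\{f-t,0\}$. Then $|\operatorname{supp}f_t|\le s$ and $\cE(f_t)\le\cE(f)$, so $\norm{f_t}_2^2\le\cE(f)/\Lambda(s)$. The claim follows by summing the pointwise inequality $f^2\le f_t^2+2tf$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:tauber}]
By Fubini's theorem,
\[
\int_{(\delta,\infty)}\frac{\nu(\dd s)}{s^2}\,\le\,2K\int_\delta^\infty s^{\alpha-3}\dd s\,\le\,4K\delta^{\alpha-2}.
\]
Thus for every $t\in(0,1]$,
\[
\frac1{Kt^{1/2}}\,\le\,\frac{\nu([0,\delta])}{t^2}+4K\delta^{\alpha-2}.
\]
For $t:=\delta^{4-2\alpha}/(64K^4)\le1$ the last term is half of the left hand side. Hence $\nu([0,\delta])\ge t^{3/2}/(2K)=2^{-10}K^{-7}\delta^{6-3\alpha}$.
\end{proof}

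\end{document}
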